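\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\rhat}{\widehat R}
\newcommand{\eps}{\varepsilon}

\title{Multicolour Size--Ramsey Numbers of Even Cycles\\ and Bipartite Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Wang proved that $\rhat_k(C_n)=\Theta(k^2\log k)n$ for even $n\ge200\log k$. We extend this in two directions. First, for even $n$ we show that
$$\rhat_k(C_n)=\Theta\bigl(k^2n\min\{n,\log k\}\bigr)$$
whenever $n\log n\ge15\log k$, and that this range is optimal up to the constant $15$. Second, we show that every connected bipartite subdivision with $n$ vertices, maximum degree $D$ and logarithmically long paths has $k$-colour size--Ramsey number $\Theta(k^2(D+\log k)n)$. The best earlier bound, due to Javadi, Kohayakawa and Miralaei, was $O(k^{34}D^5\log D)n$ for even subdivisions. We also settle a conjecture of Wang and Wang on subdivisions of a fixed graph: it is true for forests and cycles, and false for all other graphs.
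\end{abstract}

\section{Introduction}

The $k$-colour size--Ramsey number $\rhat_k(H)$, which goes back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, is the least number of edges in a graph all of whose $k$-edge-colourings contain a monochromatic $H$. Beck~\cite{Beck} showed that it is linear in the number of vertices for paths, and Haxell, Kohayakawa and {\L}uczak~\cite{HKL} showed this for cycles. We are concerned with the dependence on $k$.

For paths, an upper bound of Krivelevich~\cite{Kri} and a lower bound of Beke, Li and Sahasrabudhe~\cite{BLS} give $\rhat_k(P_n)=\Theta(k^2\log k)n$ for $n\ge200\log k$. For even cycles, polynomial bounds in $k$ were obtained in~\cite{JM,BDS,JKM}. Wang and Wang~\cite{WW} then proved that $\rhat_k(C_n)=\Theta(k^2\log k)n$ for even $n\ge200\log k$. For shorter even cycles, the Bondy--Simonovits theorem~\cite{BS} gives $\rhat_k(C_n)=O(n^2k^{2+8/n})$. Our first result covers all even lengths.

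\begin{theorem}\label{thm:cycle}
There are absolute constants $c,C>0$ such that, for all $k\ge2$ and all even $n\ge4$,
$$ck^2\bigl(n\min\{n,\log k\}+k^{1/n}\bigr)\le\rhat_k(C_n)\le Ck^2\bigl(n\min\{n,\log k\}+k^{30/n}\bigr).$$
In particular, $\rhat_k(C_n)=\Theta(k^2n\min\{n,\log k\})$ whenever $n\log n\ge15\log k$.
\end{theorem}

Thus the order of magnitude is determined down to lengths of order $\log k/\log\log k$. The formula cannot be extended further. If $n\log n\le\frac13\log k$ and $k\to\infty$, then $k^{1/n}/n^2\to\infty$, and the theorem gives $\rhat_k(C_n)=k^{2+\Theta(1/n)}$.

A cycle is a subdivided triangle, and much less was known for other subdivisions. Dragani\'c, Krivelevich and Nenadov~\cite{DKN} proved Pak's conjecture that subdivisions of bounded-degree graphs with logarithmically long paths have linear size--Ramsey numbers. For subdivisions with $n$ vertices and maximum degree $D$, Javadi, Kohayakawa and Miralaei proved two quantitative bounds. The first~\cite{JKM} is $O(k^{34}D^5\log D)n$, when $n$ is large and all paths have even length exceeding $8\log_Dn+Ck^3\log^2D$. The second~\cite{JKM2} is $k^{400D\log D}n$, for bipartite subdivisions with paths of length at least $2\log_{D-1}n$. We find the correct order in $k$, $D$ and $n$ simultaneously.

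\begin{theorem}\label{thm:sub}
There is an absolute constant $C$ with the following property. Let $k\ge2$, and let $H$ be a connected graph with maximum degree $D\ge2$. Let $H'$ be an $n$-vertex bipartite subdivision of $H$ in which each edge becomes a path of length at least
$$C\left(\log k+\frac{\log n}{\log(D+\log k)}\right).$$
Then $\rhat_k(H')=\Theta\bigl(k^2(D+\log k)n\bigr)$, with absolute implied constants. The upper bound also holds for disconnected $H$.
\end{theorem}

Wang and Wang~\cite[Conjecture 5.2]{WW} conjectured that, for fixed $H$, every even subdivision $H'$ with paths of length $\Omega_H(\log k)$ satisfies $\rhat_k(H')=\Theta_H(k^2\log k)|H'|$. It turns out that the answer is governed by the girth of $H'$.

\begin{theorem}\label{thm:fixed}
For every graph $H$ with at least one edge there is $C=C(H)$ with the following property. Let $k\ge2$, and let $H'$ be an $n$-vertex bipartite subdivision of $H$ in which each edge becomes a path of length at least $C\log k$. If $H'$ has girth $g$ (with $1/g=0$ for a forest), then
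$$C^{-1}k^2n\bigl(\log k+\min\{n^{1/g},k^{1/2}\}\bigr)\le\rhat_k(H')\le Ck^2n\bigl(\log k+n^{C/g}\bigr).$$
\end{theorem}

So, for large $k$, the conjectured estimate holds if $g\ge C\log n/\log\log k$ and fails if $g\le\log n/(2\log\log k)$. In particular, for bounded $D$ the term involving $n$ in Theorem~\ref{thm:sub} has the right order. The conjecture is true if $H$, apart from isolated vertices, is a forest or a cycle. Any other $H$ has a cycle and an edge outside it. Subdividing this edge very many times, and all other edges $\Theta_H(\log k)$ times, gives even subdivisions with $\rhat_k(H')=\Omega_H(k^{5/2}n)$.

For subdivisions we use a random bipartite host and breadth-first search (BFS), as in~\cite{WW}. The main new step finds, in the densest colour, a subgraph in which any two large sets are joined by a short path, even after a linear number of vertices are deleted. We adjust such paths to exact lengths and choose all of them at once by Haxell's matching theorem. For short cycles we prove a new Tur\'an bound: average degree $128n$ forces $C_n$ in graphs with up to $n^{n/8-o(n)}$ vertices.

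\smallskip
Section~\ref{sec:host} describes the host graph. Section~\ref{sec:tools} contains the tools for adjusting lengths and the Tur\'an bound. The well-connected subgraph is found in Section~\ref{sec:linked} and used in Section~\ref{sec:embed}. Section~\ref{sec:lower} gives the lower bounds, Section~\ref{sec:proofs} deduces the three theorems, and Section~\ref{sec:end} discusses what remains open.

\section{The host graph and its local expansion}\label{sec:host}

Logarithms are natural unless a base is shown. We write $N_G(X)$ for the set of all vertices with a neighbour in $X$; this set may meet $X$. We often use the fact that a graph with at least $t$ times as many edges as vertices has a connected subgraph of minimum degree at least $t$.

In Sections~\ref{sec:host}, \ref{sec:linked} and~\ref{sec:embed}, $A$ is a sufficiently large integer, and $k\ge2$, $d$, $m$ are integers with $A\log k\le d\le m$. Put
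$$M=200Akm,\qquad \ell=\log_dm+\log(200Ak).$$
Constants implied by $O(\ell)$ are absolute and do not depend on $A$. The host is a variant of those in~\cite{Kri,WW}.

\begin{lemma}\label{lem:host}
There is a bipartite graph $\Gamma$ with two classes of size $M$ such that:
\begin{enumerate}[(1)]
\item $e(\Gamma)\ge AkdM$ and $\Delta(\Gamma)\le4Akd$. In particular, $e(\Gamma)\le800A^2k^2dm$.
\item $e_\Gamma(U)\le d|U|$ whenever $|U|\le100m$.
\item If $\emptyset\ne X\subseteq U$ and $|U|\le d|X|\le m/(Ak)$, then fewer than $8d|X|$ edges of $\Gamma[U]$ meet $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each cross-edge independently with probability $p=d/(100m)$, so that $pM=2Akd$. The probability that at least $j$ out of $s$ given pairs are edges is at most $(esp/j)^j$. Hence (2) fails for some set of size $u\le100m$ with probability at most
$$\left[\frac{2eM}{u}\left(\frac{eu}{400m}\right)^d\right]^u\le\bigl[4eAk(e/4)^d\bigr]^u<10^{-u}.$$
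In (3) we may enlarge $U$ to size $u=d|X|$. Since $Ak\le m/u$, the failure probability for a given $u$ is at most
$$\left[\frac{4eM}{u}\left(\frac{eu}{800m}\right)^8\right]^u\le\bigl[800e(e/800)^8\bigr]^u<10^{-u}.$$
By Chernoff's inequality there are at least $0.6pM^2$ edges with probability at least $0.9$. Also, the expected number of edges meeting a vertex of degree greater than $2pM$ is at most $2e^{-pM/3}pM^2\le pM^2/100$. With probability at least $0.9$ there are at most $0.1pM^2$ such edges. All these events hold together with positive probability, and deleting the edges at vertices of degree greater than $2pM$ gives $\Gamma$.
\end{proof}

Fix such a graph $\Gamma$. Its subgraphs inherit their two vertex classes from $\Gamma$. We need the following result of Krivelevich.

\begin{lemma}[\cite{Kri}]\label{lem:dfs}
Let $a\ge1$ and $s\ge2$ be integers, and let $G$ have more than $a$ vertices. If $|N_G(X)\setminus X|\ge s$ whenever $a/2\le|X|\le a$, then $G$ has a cycle of length greater than $s$.
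\end{lemma}

\begin{lemma}\label{lem:exp}
Let $t\ge16d$, and let $J\subseteq\Gamma$ have minimum degree at least $t$.
\begin{enumerate}[(a)]
\item If $W\subseteq V(\Gamma)$ and $|W|\le50m$, then at most $4d|W|/t$ vertices of $\Gamma$ have at least $t$ neighbours in $W$.
\item $|N_J(X)|\ge\min\{50m,t|X|/(4d)\}$ for all $X\subseteq V(J)$. Each class of $J$ has at least $50m$ vertices, and $J$ has a cycle of length greater than $3m$.
\item If $|S|\le m$, then $J-S$ has a subgraph $J'$ with $\delta(J')\ge t/2$ and $|V(J)\setminus V(J')|\le2|S|$.
\item Every vertex of $J$ is within distance $O(\ell)$ in $J$ of at least $m$ vertices of each class.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, take a set $X$ of such vertices with $4d|W|/t<|X|\le|W|$. Then $X\cup W$ spans at least $t|X|/2>d|X\cup W|$ edges, contrary to Lemma~\ref{lem:host}(2).

The inequality in (b) is (a) with $W=N_J(X)$. Iterating it from one vertex gives the class sizes. Lemma~\ref{lem:dfs} with $a=2m$ and $s=3m$ gives the cycle.

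For (c), repeatedly delete vertices of degree less than $t/2$ from $J-S$. We may assume $S\ne\emptyset$. If $|S|$ vertices were deleted, then together with $S$ they would span more than $t|S|/2\ge2d|S|$ edges, contrary to Lemma~\ref{lem:host}(2).

For (d), let $B_j$ be the ball of radius $j$ about the given vertex, and put $x=\lfloor m/(Akd)\rfloor$. By Lemma~\ref{lem:host}(3), $|X\cup N_J(X)|>d|X|$ whenever $1\le|X|\le x$. If $x\ge1$, this gives $|B_j|\ge\min\{d^j,dx\}$. If $x=0$, then $|B_1|>d>m/(Ak)$. In both cases,
\begin{equation}\label{eq:ball}
|B_{j_0}|\ge\frac m{2Ak},\qquad\text{where }j_0=\lceil\log_dm\rceil.
\end{equation}
Half of this ball lies in one class. Applying (b) a further $O(\log(Ak))$ times proves (d).
\end{proof}

The next lemma is the localisation lemma of~\cite{WW}, with the depth reduced by means of~\eqref{eq:ball}.

\begin{lemma}\label{lem:loc}
Let $J\subseteq\Gamma$ be connected with $\delta(J)\ge t\ge16d$, and let $L_0,L_1,\dots$ be the BFS levels from any vertex. For some $i$ with $1\le i=O(\ell)$, there is a connected $F\subseteq J[L_i\cup L_{i+1}]$ with $\delta(F)\ge t/8$.
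\end{lemma}

\begin{proof}
Write $B_j=L_0\cup\dots\cup L_j$, and let $q>j_0$ be least with $|B_q|\le2|B_{q-1}|$. By~\eqref{eq:ball} and $|V(J)|\le2M$, we have $q=O(\ell)$. The set $B_q$ spans at least $t|B_{q-1}|/2\ge t|B_q|/4$ edges, all between consecutive levels. Hence some nonempty $L_i\cup L_{i+1}$ with $i<q$ spans at least $t|L_i\cup L_{i+1}|/8$ edges, and so contains $F$. As $J[L_0\cup L_1]$ is a star, $i\ge1$.
\end{proof}

\section{Tools for adjusting lengths}\label{sec:tools}

We rely on the following lemma of Gao, Huo and Ma~\cite[Lemma 3.2]{GHM}.

\begin{lemma}[\cite{GHM}]\label{lem:ghm}
Let $F$ be a connected graph with $\delta(F)\ge3$ that contains a cycle $C$. Partition $V(F)$ into nonempty sets $B,B'$ that do not form a bipartition of $F$. Then $F$ has a path of length $r$ from $B$ to $B'$ for each $1\le r<|C|$.
\end{lemma}

A \emph{rooted pair} $(T,F)$ of depth $i\ge1$ consists of a rooted tree $T$ whose leaves all have depth $i$, and a connected bipartite graph $F$ with $\delta(F)\ge3$. We require that the set $W$ of leaves equals $V(T)\cap V(F)$ and is a vertex class of $F$. The \emph{stem} is the path from the root to the deepest common ancestor of $W$. It has at most $i$ vertices and is disjoint from $F$. Note that $T\cup F$ is bipartite.

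Part (a) below is the argument of Verstra\"ete~\cite{Ver}, as used in~\cite{WW}. Part (b) is a version for paths.

\begin{lemma}\label{lem:adjust}
Let $(T,F)$ be a rooted pair of depth $i$, and let $C$ be a cycle in $F$.
\begin{enumerate}[(a)]
\item $T\cup F$ has a cycle of each even length in $[2i+2,|C|]$.
\item Each vertex $w$ of $T\cup F$ outside the stem is joined to the root by a path in $T\cup F$ of each length in $[2i+2,|C|-1]$ that has the right parity.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $w\in V(T)$ be outside the stem, at depth $j\ge1$. Let $B$ be the set of leaves of the subtree rooted at $w$, so that $\emptyset\ne B\subsetneq W$. For each even $r\in[2,|C|-2]$, Lemma~\ref{lem:ghm} gives a path $Q$ of length $r$ in $F$ from some $x\in B$ to some $y\notin B$. By parity, $y\in W$. The tree path from $y$ to the root avoids the subtree at $w$. Following $T$ from $w$ to $x$, then $Q$, and then $T$ from $y$ to the root, we obtain a path of length $2i-j+r$. This proves (b) for $w$.

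If $w$ is a child of the last vertex of the stem, then the tree path from $x$ to $y$ has length $2(i-j+1)\in[2,2i]$. It forms a cycle with $Q$, and varying $r$ proves (a).

Finally, let $w\in V(F)\setminus W$. Lemma~\ref{lem:ghm} with $B=\{w\}$ gives paths from $w$ to $W$ of every odd length less than $|C|$. Continuing them to the root proves (b).
\end{proof}

For short cycles we work in three consecutive BFS levels instead of two, an idea taken from Bukh and Jiang~\cite{BJ}. The point of the next lemma is that two of the four degree conditions are only of order $\sqrt n$.

\begin{lemma}\label{lem:three}
Let $n\ge4$ and $r=\lceil\sqrt n\rceil$. Let $F$ be a nonempty bipartite graph with classes $V_2$ and $V_1\mathbin{\dot\cup}V_3$. Suppose that vertices of $V_1$ have degree at least $4n$, that vertices of $V_3$ have degree at least $17r$, and that each vertex of $V_2$ has at least $17r$ neighbours in $V_1$ and between $4n$ and $8n$ neighbours in $V_3$. Then $F$ has a cycle of length at least $n$.
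\end{lemma}

\begin{proof}
Suppose not. Consider paths with both ends in $V_1$ on which consecutive vertices of $V_1$ are exactly $2r+2$ apart; a single vertex of $V_1$ qualifies. Let $P$ be a longest such path. Let $x$ be its last vertex and $S$ the set of its last $n$ vertices (or all of them, if there are fewer). A path from $x$ that otherwise avoids $S$ also avoids $P-x$, since its first return to $P$ would close a long cycle.

Repeatedly delete vertices of degree at most $r$ from $F[V_2\cup V_3]-S$. Let $Y\subseteq V_2$ and $Z\subseteq V_3$ be the deleted sets. Each $y\in Y$ has at least $4n-n-r\ge2n$ neighbours in $Z$ deleted before it, while each $z\in Z$ has at most $r$ neighbours deleted after it. Also, each $z\in Z$ has at least $16r$ neighbours in $Y\cup S$. Therefore
$$2n|Y|\le r|Z|\qquad\text{and}\qquad16r|Z|\le8n(|Y|+n),$$
which gives $|Y|\le n/3$.

Thus $x$ has a neighbour $y_0$ in the remaining graph, whose minimum degree exceeds $r$. Greedily choose a path $y_0z_1y_1\dots z_ry_r$ in that graph. As $|S\cap V_1|\le n/(2r+2)+1<17r$, the vertex $y_r$ has a neighbour $x'\in V_1\setminus S$. Then $xy_0z_1\dots y_rx'$ extends $P$, a contradiction.
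\end{proof}

\begin{theorem}\label{thm:turan}
Let $n\ge4$ be even and $N\le(\sqrt n/34)^{\lfloor n/4\rfloor}$. Every graph with $N$ vertices and at least $64nN$ edges contains $C_n$.
\end{theorem}

\begin{proof}
Suppose not, and pass to a connected bipartite subgraph $J$ with $\delta(J)\ge32n$. Fix a BFS tree with levels $L_0,L_1,\dots$. For $i\le n/2-1$ we have
\begin{equation}\label{eq:two}
e(X,Y)\le n(|X|+|Y|)\qquad\text{for all }X\subseteq L_i,\ Y\subseteq L_{i+1}.
\end{equation}
Indeed, otherwise $J[X\cup Y]$ has a connected subgraph $F$ with $\delta(F)\ge n$, and hence with a cycle of length at least $n$. Together with the tree paths from $V(F)\cap L_i$ to the root, it forms a rooted pair of depth $i$. Lemma~\ref{lem:adjust}(a) then gives $C_n$.

By induction, \eqref{eq:two} yields $e(L_i,L_{i+1})\ge30n|L_i|$ and $|L_{i+1}|\ge|L_i|$ for all $i\le n/2-1$. By the bound on $N$, some $i\le n/2-2$ has $|L_{i+2}|\le(\sqrt n/34)|L_i|$. With $r=\lceil\sqrt n\rceil$, this gives
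$$17r|L_{i+1}|\le17r|L_{i+2}|\le n|L_i|.$$

Let $V_1$ be a uniformly random subset of $L_i$. Let $V_2$ consist of the vertices of $L_{i+1}$ whose parents are not in $V_1$, and let $V_3=L_{i+2}$. Each non-tree edge between $L_i$ and $L_{i+1}$ joins $V_1$ to $V_2$ with probability $1/4$. We may therefore fix $V_1$ with $e(V_1,V_2)>7n|L_i|$. At each vertex of $V_2$ with more than $8n$ edges to $V_3$, keep exactly $8n$ of them. Now repeatedly delete vertices violating one of the lower bounds on degrees in Lemma~\ref{lem:three}.

Let $Y$ be the set of vertices deleted from $V_2$ for having too few neighbours in $V_3$. Each of them either has at least $24n$ neighbours in $L_i$, or has lost at least $4n$ edges through deletions in $V_3$. Those deletions destroy at most $17r|L_{i+2}|\le n|L_i|$ edges. By~\eqref{eq:two},
$$4n|Y|\le e(L_i,Y)+n|L_i|\le n|Y|+2n|L_i|.$$
Hence $|Y|\le|L_i|$ and $e(L_i,Y)\le2n|L_i|$. The other deletions in $V_2$ destroy at most $17r|L_{i+1}|\le n|L_i|$ edges between $V_1$ and $V_2$. The deletions in $V_1$ destroy at most $4n|L_i|$. So some edge survives.

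Let $F$ be a component of the surviving graph. It has a cycle of length at least $n$ by Lemma~\ref{lem:three}. The tree paths from $V(F)\cap V_2$ to the root avoid $V_1$, so they form with $F$ a rooted pair of depth $i+1\le n/2-1$. Lemma~\ref{lem:adjust}(a) again gives $C_n$.
\end{proof}

\section{Finding a linked subgraph}\label{sec:linked}

Fix $G\subseteq\Gamma$ with $e(G)\ge AdM$. By Lemma~\ref{lem:host}(1), the densest class of any $k$-edge-colouring qualifies. Call $U\subseteq V(G)$ \emph{$r$-linked} if, for every $S$ with $|S|\le m/100$, any two subsets of $U\setminus S$ of size at least $m$ are at distance at most $r$ in $G-S$.

\begin{lemma}\label{lem:linked}
$G$ has a subgraph of minimum degree at least $Ad/50$, one of whose vertex classes is $O(\ell)$-linked.
\end{lemma}

We begin by maximising a size-adjusted density, in the tradition of Mader and of Koml\'os and Szemer\'edi~\cite{KS}; see~\cite{SS,Mon} for its use in finding short connections. On its own, this loses a factor $\log\log k$ in the length. We remove that loss by counting pairs of vertices at small distance.

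A \emph{system} is a subgraph $J\subseteq G$ with classes $X,Y$ in which all vertices of $Y$ have degree at least $Ad/4$. For $U\subseteq X$ put
$$Y(U)=\{y\in Y:N_J(y)\subseteq U\},\qquad f(U)=|Y(U)|,\qquad J\langle U\rangle=J[U\cup Y(U)].$$
By Lemma~\ref{lem:exp}(a),
\begin{equation}\label{eq:small}
f(U)\le16|U|/A\qquad\text{if }|U|\le50m.
\end{equation}
For $0<\gamma\le1$ and $|U|\ge m$, define
$$\|U\|=\frac{|U|}m-\frac12,\qquad\alpha_\gamma(U)=\frac{f(U)}{m\|U\|^{1+\gamma}}.$$
Such a set $U$ is \emph{$\gamma$-extremal} if $\alpha_\gamma(U)\ge1/9$ and $\alpha_\gamma(W)\le\alpha_\gamma(U)$ for all $W\subseteq U$ with $|W|\ge m$. Any set with $\alpha_\gamma\ge1/9$ has a $\gamma$-extremal subset on which $\alpha_\gamma$ is at least as large.

\begin{lemma}\label{lem:growth}
Let $U$ be $\gamma$-extremal with $|U|\le Km$.
\begin{enumerate}[(a)]
\item $|U|>50m$ and $f(U)\ge0.99\,\alpha_\gamma(U)|U|$. Moreover, $f(W)\le f(U)|W|/|U|$ for all $W\subseteq U$.
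\item Let $|S|\le m/100$, and let $B\subseteq U\setminus S$ with $|B|\ge m$. Let $B_j$ be the set of vertices of $U$ within distance $2j$ of $B$ in $J\langle U\rangle-S$. Then $|B_j|>|U|/2$ or $|B_j|\ge0.99K^{-(1+\gamma)^{-j}}|U|$.
\item $U$ is $O(\gamma^{-1}\log\log K)$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\gamma(U)$ and $u=\|U\|$. As $u\ge1/2$ and $mu\ge|U|/2$, we have $f(U)\ge|U|/36$. So $|U|>50m$ by~\eqref{eq:small}. Hence $mu\ge0.99|U|$ and $f(U)\ge\alpha mu\ge0.99\alpha|U|$. The last assertion of (a) follows from~\eqref{eq:small} if $|W|<m$. Otherwise it holds because $(x-1/2)^{1+\gamma}/x$ increases for $x\ge1$.

For (b), put $b_j=|B_j|/m$ and suppose that $|B_j|\le|U|/2$. Every vertex of $Y(U)\setminus S$ lies in $Y(U\setminus B_j)$ or in $Y(B_{j+1}\cup(S\cap U))$. By extremality,
\begin{align*}
\alpha u^{1+\gamma}&\le0.01+\alpha(u-b_j)^{1+\gamma}+\alpha(b_{j+1}-0.49)^{1+\gamma}\\
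&\le0.01+\alpha(u-b_j)u^\gamma+\alpha\bigl(b_{j+1}^{1+\gamma}-0.49\bigr).
\end{align*}
Since $\alpha\ge1/9$, we get $b_ju^\gamma\le b_{j+1}^{1+\gamma}$, that is, $(u/b_{j+1})^{1+\gamma}\le u/b_j$. As $u/b_0\le K$, part (b) follows by induction.

For (c), take $j=O(\gamma^{-1}\log\log K)$ with $(1+\gamma)^{-j}\log K\le1/2$. Then $|B_j|>|U|/2$ for every starting set $B$, so any two of the resulting sets meet.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
It suffices to find, in some system $J$, an extremal set $U'$ that is $O(\ell)$-linked. Indeed, $f(U')\ge|U'|/10$ by Lemma~\ref{lem:growth}(a). So $J\langle U'\rangle$ has at least $Adf(U')/4$ edges and at most $11f(U')$ vertices, and it contains a subgraph of minimum degree at least $Ad/44$.

Take $J\subseteq G$ with $\delta(J)\ge Ad/2$, and name its classes so that $|Y|\ge|X|$. Put $\gamma=1/\log(200Ak)$, so that $1/\gamma\le\ell$. Since $50m\le|X|\le M$, we have $\alpha_\gamma(X)\ge(M/m)^{-\gamma}=1/e$. Let $U\subseteq X$ be $\gamma$-extremal with $\alpha:=\alpha_\gamma(U)\ge1/e$. Put
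$$K=|U|/m\le e^{1/\gamma},\qquad\rho=f(U)/|U|\ge1/3.$$

\smallskip\noindent\textbf{Case 1.} $K\le\gamma^{-100}$.

With $\gamma'=1/\log K$ we have $\alpha_{\gamma'}(U)\ge\rho/e\ge1/9$. By Lemma~\ref{lem:growth}(c), a $\gamma'$-extremal subset of $U$ is $O(\log K\log\log K)$-linked. This length is $O(1/\gamma)$.

From now on $K>\gamma^{-100}$. In particular, $K$ is large because $A$ is.

\smallskip\noindent\textbf{Case 2.} There is $T\subseteq U$ with $m\le|T|\le K^{0.4}m$ such that at least half of the vertices of $Y(U)$ have at least $Ad/4$ neighbours in $T$.

The edges between $T$ and these vertices form a new system, in which $f(T)\ge Km/6\ge m\|T\|^2$. So $T$ has a $1$-extremal subset, and this subset is $O(\log\log K)$-linked.

\smallskip\noindent\textbf{Case 3.} Neither of the above holds.

In the next two claims, $Z$ is any subset of $V(G)$ with $|Z|\le K^{0.2}m$. Call a set $U'\subseteq U$ \emph{substantial} if it is $(\gamma/2)$-extremal and $|U'|\ge K^{0.99}m$.

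\begin{claim}\label{cl:grow}
If $B\subseteq U\setminus Z$ and $|B|\ge K^{0.3}m$, then there is a substantial set $U'$ such that every vertex of $U'\setminus Z$ is within distance $O(\ell)$ of $B$ in $G-Z$.
\end{claim}

\begin{proof}
Put $\eps=\gamma\log K/1000$, so that $3K^{-0.1}\le\eps\le1/1000$. Let $B_j$ be the set of vertices of $U$ within distance $2j$ of $B$ in $J\langle U\rangle-Z$. For some $j\le2\eps^{-1}\log K=O(\ell)$ we have $|B_{j+1}|\le(1+\eps)|B_j|$. Put $P=B_{j+1}\cup(Z\cap U)$.

By Lemma~\ref{lem:growth}(a), $f(U\setminus B_j)\le\rho|U\setminus B_j|$. So at least $\rho|B_j|$ vertices of $Y(U)$ have a neighbour in $B_j$, and those outside $Z$ belong to $Y(P)$. As $|Z|\le\eps|B_j|/3$, we obtain $f(P)\ge(1-\eps)\rho|B_j|$ and $|P|\le(1+2\eps)|B_j|$. Thus $f(P)\ge(1-3\eps)\rho|P|$.

The function $x/(x-1/2)^{1+\gamma/2}$ decreases for $x\ge1$, so
$$\alpha_{\gamma/2}(P)\ge(1-3\eps)\,\alpha_{\gamma/2}(U)=(1-3\eps)\,\alpha\|U\|^{\gamma/2}.$$
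Choose a $(\gamma/2)$-extremal $U'\subseteq P$ satisfying the same lower bound. Extremality of $U$ gives $\alpha_{\gamma/2}(U')\le\alpha\|U'\|^{\gamma/2}$. Hence
$$\|U'\|\ge(1-3\eps)^{2/\gamma}\|U\|\ge K^{-0.008}\|U\|\ge K^{0.99}.\qedhere$$
\end{proof}

\begin{claim}\label{cl:ball}
There is a substantial set $U'$ such that any two vertices of $U'\setminus Z$ are at distance at most $c_0\ell$ in $G-Z$. Here $c_0$ is an absolute constant.
\end{claim}

\begin{proof}
We choose $\lceil K^{0.3}\rceil$ disjoint subsets of $U\setminus Z$ of size $m$, one at a time. Each will lie within distance $O(\ell)$ in $G-Z$ of a single vertex, its \emph{centre}. Let $T\subseteq U$ contain $Z\cap U$ and the sets already chosen, with $m\le|T|\le K^{0.4}m$. As we are not in Case~2, at least $f(U)/2-|Z|\ge|U|/7$ vertices of $Y(U)\setminus Z$ have at least $Ad/4$ neighbours in $U\setminus T$. So $J\langle U\rangle-Z-T$ has a subgraph of minimum degree at least $Ad/32$. Lemma~\ref{lem:exp}(d) provides the next set.

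Apply Claim~\ref{cl:grow} to the union of these sets. At least $K^{0.99}m-|Z|$ vertices of $U\setminus Z$ are then within distance $O(\ell)$ of some centre. So a single centre is that close to at least $K^{0.6}m$ of them. Applying Claim~\ref{cl:grow} to these vertices gives $U'$.
\end{proof}

We now choose $Z$. For $Z\subseteq V(G)$, let $\Phi(Z)$ count the ordered pairs of vertices of $U\setminus Z$ at distance at most $c_0\ell$ in $G-Z$. Take $Z$ minimising $\Phi(Z)+K^{1.8}m|Z|$. Since $\Phi(\emptyset)\le K^2m^2$, we have $|Z|\le K^{0.2}m$. Let $U'$ be given by Claim~\ref{cl:ball}. We show that $U'$ is $O(\ell)$-linked.

Let $|S|\le m/100$, and let $B,B'\subseteq U'\setminus S$ have size at least $m$. Apply Lemma~\ref{lem:growth}(b) to $U'$, with $j=O(1/\gamma)$ such that $(1+\gamma/2)^{-j}\le0.01$. Each of the resulting sets $B_j,B'_j\subseteq U'\setminus S$ has at least $0.99K^{0.98}m-|Z|\ge K^{0.9}m$ vertices outside $Z$. So at least $K^{1.8}m^2$ pairs in $B_j\times B_j'$ are counted by $\Phi(Z)$. On the other hand, the choice of $Z$ gives
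$$\Phi(Z)-\Phi(Z\cup S)\le K^{1.8}m|S|<K^{1.8}m^2.$$
One of these pairs is therefore still counted by $\Phi(Z\cup S)$. Thus $B$ and $B'$ are at distance at most $4j+c_0\ell=O(\ell)$ in $G-S$.
\end{proof}

\section{Embedding long paths}\label{sec:embed}

We keep the graph $G$ from Section~\ref{sec:linked}, and let $J$ now denote the subgraph given by Lemma~\ref{lem:linked}. We first turn short connections into connections of prescribed length. Parities refer to the bipartition of $\Gamma$.

\begin{lemma}\label{lem:exact}
There is an integer $\lambda$ with $2\le\lambda=O(\ell)$ such that the following holds if $\lambda\le m/200$. Let $|S|\le m/200$, let $J_1\subseteq J-S$ have minimum degree at least $128d$, and let $u\in V(J_1)$. Then there is a set $R$ with $|R|\le\lambda$ such that every $w\in V(J_1)\setminus R$ is joined to $u$ in $G-S$ by a path of each length in $[\lambda,m]$ that has the right parity.
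\end{lemma}

\begin{proof}
Run BFS from $u$ in its component of $J_1$. Lemma~\ref{lem:loc} gives a rooted pair $(T,F)$ in $J_1$ with root $u$, depth $i=O(\ell)$ and $\delta(F)\ge16d$. We take $\lambda\ge2i$. Let $S'$ be the vertex set of the stem. By Lemma~\ref{lem:exp}(c), there is $J_2\subseteq J_1-S'$ with $\delta(J_2)\ge64d$ such that $R=V(J_1)\setminus V(J_2)$ has size at most $2i$.

Let $w\in V(J_2)$. By Lemma~\ref{lem:exp}(d), at least $m$ vertices of the linked class of $J$ are within distance $O(\ell)$ of $w$ in $J_2$. By Lemma~\ref{lem:exp}(b), $F$ also has at least $m$ vertices in that class. As $|S\cup S'|\le m/100$, there is a path of length $O(\ell)$ from $w$ to $F$ in $G-(S\cup S')$. Stop it at its first vertex $w'$ in $T\cup F$; this vertex is outside the stem.

The graph $F$ has a cycle of length greater than $3m$. By Lemma~\ref{lem:adjust}(b), we can continue from $w'$ to $u$ inside $T\cup F$ with any length in $[2i+2,3m]$ of the right parity. A suitable $\lambda=O(\ell)$ therefore works.
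\end{proof}

We need two more tools. The first is the theorem of Friedman and Pippenger~\cite{FP}, modified to allow one vertex of large degree. We include their argument.

\begin{lemma}\label{lem:fp}
Let $n,\Delta,D$ be positive integers. Suppose that a graph $F$ satisfies $|N_F(X)|\ge2\Delta|X|+D$ whenever $1\le|X|\le2n$. Let $T$ be a rooted tree with at most $n$ vertices, in which the root has at most $D$ children and all other vertices have at most $\Delta$. Then $T$ embeds in $F$ with the root mapped to any prescribed vertex.
\end{lemma}

\begin{proof}
Give the prescribed vertex capacity $D$ and all other vertices capacity $\Delta$. We embed $T$ one leaf at a time. When a subtree $T'$ has been embedded, let $c(x)$ be the capacity of $x$ minus its number of children in $T'$. Put
$$\beta(X)=|N_F(X)\setminus V(T')|-\sum_{x\in X}c(x).$$
We maintain $\beta(X)\ge0$ for $|X|\le2n$. For such $X\ne\emptyset$ we always have $\beta(X)\ge\Delta|X|-|V(T')|$, so the condition holds at the start. Call $X$ \emph{tight} if $|X|\le2n$ and $\beta(X)=0$. Tight sets have size at most $n$ by the same inequality. Since $\beta$ is submodular, a union of tight sets is tight.

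Suppose $x$ needs a further child, so that $c(x)\ge1$. Let $X$ be the union of the tight sets not containing $x$. As $\beta(X\cup\{x\})\ge0=\beta(X)$, the vertex $x$ has a neighbour $y\notin N_F(X)\cup V(T')$. Use $y$ as the child. This lowers $\beta(X')$, by one, only if $x\notin X'$ and $y\in N_F(X')$. No such $X'$ is tight.
\end{proof}

\begin{lemma}[Haxell~\cite{Hax}]\label{lem:haxell}
Let $\mathcal A_1,\dots,\mathcal A_q$ be families of sets of size at most $s$. Suppose that, for every nonempty $I\subseteq\{1,\dots,q\}$ and every set $S$ with $|S|\le(2s-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal A_i$ is disjoint from $S$. Then one can choose pairwise disjoint sets, one from each family.
\end{lemma}

The upper bounds in Theorems~\ref{thm:sub} and~\ref{thm:fixed} both come from the next statement.

\begin{theorem}\label{thm:upper}
For every integer $\Delta\ge2$ there is $C=C(\Delta)$ with the following property. Let $k,D\ge2$, let $H'$ be an $n$-vertex bipartite graph of maximum degree at most $D$, and let $D+\log k\le b\le3n$. Let $\mathcal P$ be a possibly empty family of internally disjoint paths in $H'$, each of length at least $C(\log k+\log_bn)$, whose internal vertices have degree two in $H'$. Suppose that deleting these internal vertices leaves a forest, each component of which has at most one vertex whose degree in $H'$ exceeds $\Delta$. Then $\rhat_k(H')\le Ck^2bn$.
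\end{theorem}

\begin{proof}
Take $A$ large in terms of $\Delta$, and put $d=\lceil Ab\rceil$ and $m=4An$. For large $C$, we have $e(\Gamma)\le Ck^2bn$, and every path of $\mathcal P$ has length at least $4\lambda$. In particular, $3\lambda|\mathcal P|\le n$. It suffices to embed $H'$ in $G$.

In each $P\in\mathcal P$ fix a subpath $v_0v_1\dots v_{4\lambda}$. Call $v_1,\dots,v_\lambda$ and $v_{3\lambda},\dots,v_{4\lambda-1}$ the two \emph{arms} of $P$. Delete the vertices $v_{\lambda+1},\dots,v_{3\lambda-1}$ of every $P$ from $H'$. The result is a forest $T$, each component of which has at most one vertex of degree greater than $\Delta$.

Put $t=Ad/200$. There is a partition $V(J)=V_1\cup V_2$ in which every vertex has at least $t$ neighbours in each part. To see this, fix $\lceil Ad/50\rceil$ neighbours of each vertex and partition at random. The bad event at a vertex has probability at most $2e^{-Ad/400}$. By Lemma~\ref{lem:host}(1), it depends on at most $A^2kd^2$ other bad events. Since $d\ge A\log k$, the Lov\'asz Local Lemma applies.

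Embed the components of $T$ in $J[V_1]$ one after another. At each step, Lemma~\ref{lem:exp}(c) gives a subgraph $F\subseteq J[V_1]$ with $\delta(F)\ge t/2$ that avoids all used vertices. By Lemma~\ref{lem:exp}(b), $|N_F(X)|\ge\max\{4\Delta|X|,2D\}$ for $1\le|X|\le2n$. So Lemma~\ref{lem:fp} embeds the next component. We choose the class of its root so that a fixed bipartition of $H'$ is respected. From now on we identify $T$ with its image.

A \emph{connector} for $P$ is a path of length $j-i-2$ in $G-V(T)$ from a neighbour of $v_i$ to a neighbour of $v_j$, for some $1\le i\le\lambda$ and $3\lambda\le j<4\lambda$. It has at most $4\lambda$ vertices. Given disjoint connectors for all $P\in\mathcal P$, we obtain a copy of $H'$ by routing each $P$ through its connector between $v_i$ and $v_j$. By Lemma~\ref{lem:haxell}, it remains to prove the following.

\begin{claim}
If $\emptyset\ne I\subseteq\mathcal P$ and $|S|\le8\lambda|I|$, then some $P\in I$ has a connector avoiding $S$.
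\end{claim}

\begin{proof}
Note that $|S|\le3n$. By Lemma~\ref{lem:exp}(c), there is $J_1\subseteq J[V_2]-S$ with $\delta(J_1)\ge t/2$ that misses at most $16\lambda|I|$ vertices of $V_2$. Call an arm vertex \emph{bad} if it has fewer than $t/2$ neighbours in $J_1$. A bad vertex has at least $t/2$ neighbours among the missed vertices. By Lemma~\ref{lem:exp}(a), there are at most $128d\lambda|I|/t<\lambda|I|/2$ bad vertices. So some $P\in I$ has fewer than $\lambda/2$ of them.

Choose a vertex $v_i$ of the first arm of $P$ with a neighbour $u\in V(J_1)$. Apply Lemma~\ref{lem:exact} to $J_1$ and $u$, with the deleted set $S\cup V(T)$ of size at most $4n\le m/200$. This gives a set $R$ with $|R|\le\lambda$. At most $8d\lambda/t<\lambda/2$ vertices have $t/2$ neighbours in $R$. Hence some vertex $v_j$ of the second arm has a neighbour $w\in V(J_1)\setminus R$.

The number $j-i-2$ lies in $[\lambda,m]$. It has the right parity for a path from $u$ to $w$, since the embedding of $T$ respects the bipartition. Lemma~\ref{lem:exact} gives the connector.
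\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.
\end{proof}

\section{Colourings for the lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all $k\ge2$. If $F$ contains a connected subgraph with vertex cover number $\tau\ge2$, then:
\begin{enumerate}[(a)]
\item $\rhat_k(F)\ge ck^2\tau\min\{\tau,\log k\}$.
\item $\rhat_k(F)\ge ck^2\tau\Delta(F)$.
\item If $F$ has a cycle of length $g$, then $\rhat_k(F)\ge ck^2\tau\bigl(k^{1/g}+\min\{k^{1/2},\tau^{1/g}\}\bigr)$.
\end{enumerate}
\end{theorem}

For $\tau\ge100\log k$, part (a) is implicit in~\cite{BLS}. We adapt their balls-and-bins colouring so that it covers all $\tau$. Part (b) is a standard argument; see DeBiasio~\cite{DeB} for closely related bounds. The term $\min\{k^{1/2},\tau^{1/g}\}$ in (c) is the new obstruction.

Call a graph \emph{thin} if each of its components has a vertex cover of size less than $\tau$. A thin graph does not contain $F$.

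\begin{lemma}\label{lem:thin}
If $1\le h\le\tau$, then every graph with $s\ge2^h\tau$ edges has a thin subgraph with $\Omega(\sqrt{s\tau h})$ edges.
\end{lemma}

\begin{proof}
Put $\Delta_i=2^{-i}\sqrt{sh/\tau}$ for $i\ge0$. If at least $\tau-1$ vertices have degree greater than $\Delta_0$, take the edges meeting $\tau-1$ of them. Otherwise, the edges meeting all such vertices form a thin graph. As $s\ge\sqrt{s\tau h}$, we may assume that there are at most $s/2$ of these edges.

Then, for some $i\ge0$, at least $2^{-i/2}s/8$ edges have their larger end-degree in $(\Delta_i/2,\Delta_i]$. At most $4s/\Delta_i$ vertices have degree in this interval. Taking a random subset $X$ of them, we find a bipartite subgraph $G'$ with classes $X,Y$ such that
$$e(G')\ge2^{-i/2}s/16,\qquad\Delta(G')\le\Delta_i,\qquad|X|\le4s/\Delta_i.$$
Put $q=\lceil8s/(\Delta_i\tau)\rceil$. Since $s/(\Delta_i\tau)=4^i\Delta_i/h\ge\sqrt{2^h/h}\ge1$, we have
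$$|X|/q\le\tau/2\qquad\text{and}\qquad2^{h/4}\le q\le9\cdot4^i\Delta_i/h.$$

Throw the vertices of $X$ independently and uniformly into $q$ bins. Each $y\in Y$ selects the first bin containing the largest number of its neighbours. In each bin retain $\tau-1$ random vertices, or all of them if there are fewer. Keep the edges from each $y$ to the retained vertices of its bin. The resulting graph is thin.

Let $\mu(j)$ be the expectation of $\min\{\tau,\text{maximum load}\}$ when $j$ balls are thrown into $q$ bins. Condition on the positions of the neighbours of $y$, and suppose its bin holds $a$ of them. With probability at least $1/2$, this bin receives at most $\tau$ other vertices. In that case $y$ keeps at least $\min\{a,\tau\}/4$ edges on average. So the expected number of edges kept at $y$ is at least
$$\frac{\mu(d_{G'}(y))}8\ge\frac{d_{G'}(y)}{16\Delta_i}\,\mu(\lfloor\Delta_i\rfloor),$$
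since $\mu$ is nondecreasing and subadditive.

We claim that $\mu(\lfloor\Delta_i\rfloor)\ge r/2$, where $r=\lceil h/(100(i+1))\rceil$. This is clear if $r=1$. Otherwise $h>100(i+1)$ and $r\le h/(50(i+1))$, and the bounds on $q$ give $\Delta_i\ge h$. Form $r$ disjoint groups, each of $\lfloor\Delta_i/h\rfloor\ge q/(18\cdot4^i)$ balls. Each group hits a given bin with probability at least $36^{-(i+1)}$. So this bin has load at least $r$ with probability at least $36^{-h/50}\ge1/q$. By Mallows' inequality~\cite{Mal}, the probability that all loads are less than $r$ is at most the product of the individual probabilities. This product is at most $(1-1/q)^q\le1/2$, which proves the claim.

The expected number of edges kept is therefore
$$\Omega\left(\frac{2^{i/2}}{i+1}\cdot\frac{sh}{\Delta_0}\right)=\Omega(\sqrt{s\tau h}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
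For $k<8$, parts (a) and (c) follow from $\rhat_k(F)\ge\tau$. In those two parts we assume $k\ge8$ and put $q=\lfloor k/4\rfloor$.

For (a), let $h=\min\{\tau,\log_2q\}$, and consider a graph with at most $c'k^2\tau h$ edges, where $c'$ is small. While $s\ge q\tau$ edges are uncoloured, give a new colour to the thin subgraph from Lemma~\ref{lem:thin}. Each step lowers $\sqrt s$ by $\Omega(\sqrt{\tau h})$, so there are at most $q$ steps. Then use at most $2q$ further colours, each on at most $\tau-1$ edges. All colour classes are thin.

For (b) and (c) we use the following reduction. \emph{If every graph of maximum degree less than $\Delta$ has a $\lceil k/2\rceil$-colouring with no monochromatic $F$, then $\rhat_k(F)\ge k\tau\Delta/12$.} Indeed, a graph with fewer edges has at most $\lfloor k/2\rfloor(\tau-1)$ vertices of degree at least $\Delta$. The edges meeting them can be split into $\lfloor k/2\rfloor$ thin graphs.

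Part (b) follows with $\Delta=\lceil k/2\rceil(\Delta(F)-1)$. By Vizing's theorem the edges split into $\Delta$ matchings, and we put $\Delta(F)-1$ of them in each colour.

For (c), call a graph \emph{cycle-sparse} if each edge lies in at most $q^{g-1}/(eg)$ cycles of length $g$. By the Local Lemma, such a graph has a $q$-colouring with no monochromatic $C_g$. In a graph of maximum degree less than $\Delta$, each edge lies in at most $\Delta^{g-2}$ such cycles. So the reduction applies with $\Delta=q^{1+1/g}/10$, which gives the term $k^{1/g}$.

For the other term, let the maximum degree be less than
$$\Delta=q\min\{q^{1/2},\tau^{1/g}\}/100,$$
and put $a=4\Delta/q$. For $j=1,\dots,q$, choose a maximal family of vertex-disjoint subgraphs of the uncoloured graph, each with at most $\tau$ vertices and minimum degree at least $a$. Give their edges colour $j$, and let $R_j$ be the union of their vertex sets. These colour classes are thin. Let $G'$ be the graph that remains uncoloured. It suffices to show that $G'$ is cycle-sparse.

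Each vertex lies in at most $\Delta/a=q/4$ of the sets $R_j$. So, for any $U$ with $|U|\le\tau$, some $R_j$ meets at most half of the edges of $G'[U]$. By maximality, the other edges contain no subgraph of minimum degree at least $a$. Hence $e(G'[U])\le2a|U|$. This holds for all subsets of $U$ as well, so $G'[U]$ has an orientation with out-degrees at most $4a$. The matrix of this orientation has row sums at most $4a$ and column sums at most $\Delta$. The adjacency matrix of $G'[U]$ therefore has operator norm at most
$$\nu=2\sqrt{4a\Delta}=8\Delta/\sqrt q\le0.08q.$$

Let $Q$ be the adjacency matrix of $G'$ divided by $\Delta$, and fix a vertex $v$. Put
$$\theta=2/\tau,\qquad p_j=Q^j\mathbf 1_v,\qquad z_j=\max\{p_j-\theta,0\}\quad\text{(coordinatewise)}.$$
Since $\|p_j\|_1\le1$, the support of $z_j$ has size at most $\tau/2$. From $p_j\le z_j+\theta$ we get $p_{j+1}\le Qz_j+\theta$, and so $0\le z_{j+1}\le Qz_j$. Apply the norm bound to the union of the supports of $z_j$ and $z_{j+1}$. This gives $\|z_{j+1}\|_2\le(\nu/\Delta)\|z_j\|_2$.

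Every entry of $p_j$ is thus at most $(\nu/\Delta)^j+\theta$. The number of walks of length $g-1$ between any two vertices is consequently at most
$$\nu^{g-1}+\frac{2\Delta^{g-1}}\tau\le3(0.08q)^{g-1}\le\frac{q^{g-1}}{eg}.$$
So $G'$ is cycle-sparse. We have used $2q\le\lceil k/2\rceil$ colours in all, and the reduction completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cycle}, \ref{thm:sub} and~\ref{thm:fixed}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The lower bound is Theorem~\ref{thm:lower}(a) and (c), with $\tau=n/2$ and $g=n$. For $n\ge200\log k$, the upper bound is the theorem of~\cite{WW}. For smaller $n$ it suffices to show that $\rhat_k(C_n)=O(k^2n^2+k^{2+30/n})$. We use a complete graph $K_N$ as the host. Let $n_0$ be a large absolute constant.

If $n\ge n_0$ and $k\le n^{n/11}$, take $N=130kn$. Then $N\le(\sqrt n/34)^{\lfloor n/4\rfloor}$, and the densest colour has at least $64nN$ edges. It contains $C_n$ by Theorem~\ref{thm:turan}.

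Otherwise $n^2=O(k^{22/n})$. By the Bondy--Simonovits theorem~\cite{BS}, every $N$-vertex graph with more than $50nN^{1+2/n}$ edges contains $C_n$. So $N=\lceil(400kn)^{n/(n-2)}\rceil$ suffices, and $N^2=O(n^2k^{2+8/n})=O(k^{2+30/n})$.

Finally, if $n\log n\ge15\log k$, then $k^{30/n}\le n^2$. Also $k^{30/n}=O(1)$ when $n\ge\log k$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For the upper bound, apply Theorem~\ref{thm:upper} with $\Delta=2$ and $b=D+\log k$, taking all subdividing paths as $\mathcal P$. For the lower bound, the interiors of these paths contain a matching of size at least $n/4\ge\log k$. Now apply Theorem~\ref{thm:lower}(a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
A longest subdividing path has vertex cover number $\Omega_H(n)$, and this number is at least $\max\{2,\log k\}$ when $C$ is large. So the lower bound follows from Theorem~\ref{thm:lower}(a) and (c).

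For the upper bound, put $h=|V(H)|$ and $\Delta=D=\max\{2,\Delta(H)\}$. Let $C_0$ be the constant from Theorem~\ref{thm:upper}, take $C\ge4hC_0$, and set
$$b=D+\log k+n^{2hC_0/g}.$$
Since $g\ge C\log k$, we have $b\le3n$. If $H'$ is a forest, take $\mathcal P=\emptyset$. Otherwise, let $\mathcal P$ consist of the subdividing paths of length at least $g/h$. Every cycle of $H'$ is made of at most $h$ subdividing paths, so it contains a member of $\mathcal P$. Moreover,
$$C_0(\log k+\log_bn)\le\frac g{4h}+\frac g{2h}<\frac gh.$$
Theorem~\ref{thm:upper} gives $\rhat_k(H')\le C_0k^2bn$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Two ranges remain in which our bounds do not match. For cycles with $n\log n\le\frac13\log k$, we have not determined the constant in the exponent of $k^{2+\Theta(1/n)}$.

For subdivisions of a fixed graph, Theorem~\ref{thm:fixed} locates, up to a constant factor, the girth at which the estimate $\Theta_H(k^2\log k)n$ stops being valid. It does not give the order of magnitude below that girth. The simplest case is the following.

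\begin{problem}
Let $F$ be an even cycle of length $\Theta(\log k)$ with a pendant path of length $n$, where $n$ is large in terms of $k$. Determine the order of $\rhat_k(F)/n$ as a function of $k$.
\end{problem}

Theorem~\ref{thm:lower} shows that this ratio is $\Omega(k^{5/2})$. In view of Theorem~\ref{thm:cycle}, it is also natural to ask whether the term $\log k$ in the length condition of Theorem~\ref{thm:sub} can be lowered to $\log k/\log\log k$ when $n\ge\log k$.

\end{document}
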